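\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSD}{PSD}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\val}{val}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diff}{\mathrm{d}}

\title{Sharp Error Bounds and Polynomial-Time Algorithms\\ for Volumes of Spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Do\u{g}an, Leake and Ravichandran proved that a maximum-entropy formula gives the asymptotic volume of a spectrahedron, cut from the $N\times N$ positive semi-definite cone by $m$ affine constraints, when $m^3\log N=o(N)$. We determine the worst-case error of this formula for every $m\ge2$: it is a factor $\exp(\Theta(\min\{m,m^2/N\}))$. In particular the formula is asymptotically exact for all spectrahedra if and only if $m=o(\sqrt N)$.

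We then correct the formula to all orders. For $m$ up to a small constant times $N$, this gives a deterministic polynomial-time algorithm with any inverse polynomial relative error. For $m\le N^{1-\delta}$ it gives a fully polynomial approximation scheme. The case $m\le N^{1+\delta}$ is already as hard as the general problem.

As an application we find the asymptotic volume of the real and complex $k$-way Birkhoff spectrahedra for all $k\ge2$; the real case with $k\ge7$ was known. For unital quantum channels the volume exceeds the maximum-entropy prediction by the factor $e^{1/6}$ in the limit.
\end{abstract}

\section{Introduction}

The volume of a convex body can be approximated in randomized polynomial time \cite{DFK}, but comparable deterministic algorithms are known only for special classes. One source of such algorithms is the maximum-entropy method of Barvinok and Hartigan \cite{BH10}. It expresses the volume of a polytope through the density of a random vector at its mean, and then replaces that density by a Gaussian one.

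Do\u{g}an, Leake and Ravichandran \cite{DLR} carried this method over to spectrahedra. For a slice of the cone of real $N\times N$ positive semi-definite (PSD) matrices by $m$ constraints, they proved that the resulting formula has relative error at most $\epsilon$ once $m^3\log N/N$ is below a constant times $\epsilon^2/\log^3(1/\epsilon)$. They deduced the asymptotic volume of the $k$-way Birkhoff spectrahedron for $k\ge7$, and they conjectured that similar results hold for Hermitian matrices.

The closest later work concerns general integrals in dimension $m$ with a large parameter $\lambda$. Katsevich \cite{Kat} proved, under regularity assumptions, that the saddlepoint approximation has relative error $O(m^2/\lambda)$, up to terms exponentially small in $m$, when $m^2/\lambda$ is small. So the sufficiency of $m=o(\sqrt N)$ below is an instance of a known phenomenon. Katsevich and Katsevich \cite{KK} expanded the logarithm of a Laplace integral with \emph{real} phase to any \emph{fixed} order $\ell$, with error $O(m^{\ell+1}/\lambda^\ell)$. The integral for a spectrahedron has a complex phase, and once $m^2\gg\lambda$ it can be far smaller than the integral of its absolute value. Our main technical result handles this cancellation. It is also uniform in $\ell$, which lets us take $m$ proportional to $\lambda$. For polytopes, Barvinok and Rudelson \cite{BR} showed that the maximum-entropy formula is always correct within a factor $e^{O(m)}$.

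We prove three things. First, we find the worst-case error of the formula of \cite{DLR}, up to a constant in the exponent, over the whole range of $m$. Second, we give deterministic polynomial-time approximation algorithms for a linear number of constraints. Third, we find the asymptotic volume of all Birkhoff spectrahedra. The two-way case is the quantum analog of the Canfield--McKay formula for the Birkhoff polytope \cite{CM}, whose factor $e^{1/3}$ was identified as an Edgeworth correction in \cite{BH12}. Earlier work on sets of quantum channels includes volume radius estimates \cite{SWZ} and exact volumes for qubits \cite{LA}.

\section{Main Results}\label{sec:main}

Let $\Herm(N)$ be the space of real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices of size $N$, and let $\PSD(N)$ be its PSD cone. Put
\[
d:=\dim\Herm(N)=N+\beta\binom N2,\qquad \alpha:=\frac dN\in\Big[\frac N2,N\Big].
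\]
All volumes refer to the Frobenius inner product. With this convention (see \cite[Ch.~VII]{FK}),
\[
\Gamma_N:=\int_{\PSD(N)}e^{-\tr X}\,\diff X=(2\pi)^{(d-N)/2}\prod_{j=0}^{N-1}\Gamma\Big(1+\frac{j\beta}2\Big).
\]
For $\beta=1$ this is $2^{N(N-1)/4}$ times the classical multivariate gamma function at $\alpha$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

By a \emph{spectrahedron} we mean a compact set
\[
\cS=\{P\in\PSD(N):\ \tr(A_kP)=b_k\text{ for }k\in[m]\}
\]
that contains a positive definite matrix, where $A_1,\dots,A_m\in\Herm(N)$ are linearly independent and $1\le m<d$. Its \emph{analytic center} $P^\star$ is the maximizer of $\det P$ on $\cS$. Define linear maps $AX:=(\tr A_kX)_{k}$ and $BX:=A(\sqrt{P^\star}X\sqrt{P^\star})$, and set
\[
V(\cS):=\Big(\frac{\alpha}{2\pi}\Big)^{m/2}\Big(\frac{\det AA^\top}{\det BB^\top}\Big)^{1/2}\Gamma_N\Big(\frac e\alpha\Big)^{d}\det(P^\star)^\alpha,
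\qquad R(\cS):=\frac{\vol(\cS)}{V(\cS)}.
\]
For $\beta=1$, $V(\cS)$ is the formula of \cite{DLR}. Finally, let $L$ be the real span of the matrices $\sqrt{P^\star}A_k\sqrt{P^\star}$, and let $Z_1,\dots,Z_m$ be an orthonormal basis of $L$. We write
\[
Z(t):=\sum_kt_kZ_k,\qquad \theta:=\max_{0\ne Z\in L}\frac{\|Z\|_\op}{\|Z\|_F}\le1.
\]

\subsection{General approximation and asymptotic results}

\begin{theorem}[Main approximation result]\label{thm:approx}
\leavevmode
\begin{enumerate}
\item Every spectrahedron satisfies
\[
|\log R(\cS)|\le C\min\Big\{m,\frac{\theta^2m^2}{N}\Big\}\le C\min\Big\{m,\frac{m^2}{N}\Big\}.
\]
\item For all $N\ge100$ and $2\le m<\binom{N+1}2$ there is a real spectrahedron with
\[
|\log R(\cS)|\ge c\min\Big\{m,\frac{m^2}{N}\Big\}.
\]
\end{enumerate}
\end{theorem}

Thus $V(\cS)$ has relative error at most $\epsilon<1$ as soon as $m^2/N\le c\epsilon$. The theorem also gives the exact range of the asymptotic formula.

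\begin{corollary}[Main asymptotic result]
Let $N_n\to\infty$ and $1\le m_n<\binom{N_n+1}2$. Then $R(\cS_n)\to1$ for every family of spectrahedra with these parameters if and only if $m_n^2/N_n\to0$.
\end{corollary}

To go further we need correction terms. Let $g$ be a standard Gaussian vector in $\R^m$. Define $c_1,c_2,\dots$ by the following identity of formal power series in $\alpha^{-1/2}$:
\begin{equation}\label{eq:cj}
\sum_{j\ge1}c_j\alpha^{-j}=\log\E\exp\Big(\sum_{r\ge3}\frac{i^r}{r}\,\alpha^{1-r/2}\tr Z(g)^r\Big).
\end{equation}

\begin{theorem}[Expansion to all orders]\label{thm:expansion}
There is an absolute constant $\gamma$ such that, for every spectrahedron and every integer $\ell\ge1$ with $\gamma\theta^2(m+\ell)\le\alpha$,
\[
\Big|\log R(\cS)-\sum_{j=1}^{\ell-1}c_j\alpha^{-j}\Big|\le m\Big(\frac{\gamma\theta^2(m+\ell)}{\alpha}\Big)^{\ell}.
\]
\end{theorem}

For example, the single correction factor $e^{c_1/\alpha}$ extends the asymptotic formula to $m=o(N^{2/3})$. For $m\le cN$, a suitable $\ell$ gives an error that is exponentially small in $N$.

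\subsection{Deterministic algorithms}

We count arithmetic operations and evaluations of elementary functions. We take $P^\star$ as given. It is the solution of a standard convex program \cite{VBW}, and an approximation suffices (Remark~\ref{rem:center}).

\begin{theorem}[Main algorithmic result]\label{thm:alg}
There is an absolute constant $\kappa>0$ such that for $m\le\kappa N$ the volume of $\cS$ can be approximated deterministically
\begin{enumerate}
\item within any relative error $0<\epsilon\le\frac12$, in time $(N/\epsilon)^{O(\xi)}$, where $\xi=\log N/\log(N/m)$;
\item within relative error $N^{-K}$, for any $K\ge2$, in time $N^{O(K\log K)}$.
\end{enumerate}
\end{theorem}

Part 1 is a fully polynomial approximation scheme when $m\le N^{1-\delta}$ for a fixed $\delta>0$. Part 2 runs in polynomial time, for each fixed $K$, up to a linear number of constraints. Any improvement of the exponent of $N$ would settle the general problem:

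\begin{proposition}\label{prop:pad}
Fix $0<\delta\le1$. Any spectrahedron $\cS_0$ of size $N_0$ can be converted in polynomial time into one of size $N=\lceil(3N_0)^{1/\delta}\rceil$, with at most $N^{1+\delta}$ constraints, whose volume is an explicit multiple of $\vol(\cS_0)$.
\end{proposition}

The general problem includes all polytopes, and as far as we know it is open. We do not settle the range between $\kappa N$ and $N^{1+o(1)}$. We also do not know whether a fully polynomial scheme exists for all $m\le\kappa N$. No attempt is made to optimize constants.

\subsection{The multi-way Birkhoff spectrahedron}

Let $N=n^k$, and write $\tr_iP$ for the marginal of $P$ on the $i$-th tensor factor. Following \cite{DLR}, put
\[
\mathcal{SCP}_{n,k}:=\{P\in\PSD(n^k):\ \tr_iP=I_n\text{ for all }i\in[k]\}.
\]
Here $m=k(h-1)+1$, where $h:=\dim\Herm(n)$. For $k=\beta=2$ this is the set of Choi matrices of unital quantum channels on $\C^n$.

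\begin{corollary}\label{cor:birkhoff}
Let $V_{n,k}:=(\alpha/2\pi)^{m/2}\,n^{(k-1)(m-d)}\,(e/\alpha)^d\,\Gamma_N$. Uniformly in $n\ge2$ and $k\ge3$,
\[
\vol(\mathcal{SCP}_{n,k})=\exp\big(O(k^3n^{5-2k})\big)\,V_{n,k}.
\]
For $k=2$, as $n\to\infty$,
\[
\vol(\mathcal{SCP}_{n,2})=\exp\Big(\frac{\beta}{12}+O\Big(\frac1n\Big)\Big)\,V_{n,2}.
\]
\end{corollary}

\subsection{Central sections of the standard spectraplex}

The spectraplex is $\{P\in\PSD(N):\tr P=1\}$. A section of it is \emph{central} if it contains $I/N$. It is shown in \cite{DLR} that central sections of a fixed codimension all have asymptotically the same volume. This persists exactly up to codimension $o(\sqrt N)$.

\begin{corollary}\label{cor:sections}
Let $\beta=1$, $N\ge100$ and $1\le s\le N^2/200$. Among central sections of codimension $s$ in the spectraplex, the ratio of the largest volume to the smallest is $\exp(\Theta(\min\{s,s^2/N\}))$.
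\end{corollary}

\section{Technical Overview}

As in \cite{BH10,DLR}, the ratio $R(\cS)$ is a Fourier integral $(\lambda/2\pi)^{m/2}\int e^{-\lambda F}$, here with $\lambda=\alpha/\theta^2$. We do not compare the integrand with a Gaussian. We differentiate the integral in $\lambda$ and integrate by parts repeatedly, as in the classical method of stationary phase.

The key estimate is that $j$ integrations by parts cost a factor of only $(C(m+j)/\lambda)^j$. We can therefore take $j$ proportional to $\lambda$. The remainder is then $e^{-c\lambda}$, while cancellation costs at most $e^{O(m)}$. This leaves a linear differential equation in $\lambda$ with an exponentially small error, and its solution is Theorem~\ref{thm:expansion}. When $m$ is larger, log-concavity gives the bound $e^{O(m)}$; this idea comes from \cite{BR}.

The algorithms evaluate a truncated series for $\log R$, in the spirit of \cite{Bar}. When $m$ is proportional to $N$, about $\log N$ terms are needed, and direct evaluation takes quasi-polynomial time. To do better we write $c_j$ as a sum over graphs. A graph of small width can be evaluated quickly, as is usual for tensor networks \cite{MS}. We show that a graph of large width is negligible. This last step uses the structure of matrix multiplication.

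\section{The Maximum-Entropy Integral}

\subsection{The integral representation}

Let $X$ be the Wishart matrix with density $\alpha^de^{-\alpha\tr X}/\Gamma_N$ on $\PSD(N)$. Put
\[
Y:=\big(\tr Z_k(X-I)\big)_{k\in[m]},\qquad \Phi(t):=\tr\big[\log(I-iZ(t))+iZ(t)\big].
\]
The two lemmas below are essentially in \cite{DLR} for $\beta=1$.

\begin{lemma}\label{lem:density}
The vector $Y$ has mean $0$, covariance $\alpha^{-1}I_m$ and a log-concave density $f_Y$. Moreover $\E e^{i\alpha t\cdot Y}=e^{-\alpha\Phi(t)}$ and $R(\cS)=(2\pi/\alpha)^{m/2}f_Y(0)$.
\end{lemma}

\begin{proof}
For positive definite $P$, the map $X\mapsto\sqrt PX\sqrt P$ has Jacobian $\det(P)^\alpha$. Hence $\E e^{\alpha\tr ZX}=\det(I-Z)^{-\alpha}$ for $Z\prec I$. Analytic continuation gives the characteristic function, and with it the mean and covariance. Marginals of log-concave densities are log-concave. Since $0$ is interior to the support of $Y$, the density $f_Y$ is continuous there.

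By optimality, $(P^\star)^{-1}$ lies in the span of the $A_k$. So $\tr((P^\star)^{-1}P)=N$ on $\cS$, and the density of $\sqrt{P^\star}X\sqrt{P^\star}$ takes the constant value $(\alpha/e)^d\det(P^\star)^{-\alpha}/\Gamma_N$ on $\cS$. The density of $BX$ at $b$ is this constant times $\vol(\cS)/\sqrt{\det AA^\top}$. It also equals $f_Y(0)/\sqrt{\det BB^\top}$. Comparing the two expressions gives the last claim.
\end{proof}

We consider the following conditions on a continuous function $F:\R^m\to\C$.
\begin{itemize}
\item[(A1)] $F(-x)=\overline{F(x)}$ and $\Re F(x)\ge\frac12\log(1+|x|^2)$ for all $x\in\R^m$.
\item[(A2)] For $|x|\le\frac12$ we have $F(x)=\frac12\sum_kx_k^2+\sum_{r\ge3}F_r(x)$, where $F_r$ is a homogeneous polynomial of degree $r$ with $|F_r(z)|\le r^{-1}2^{r/2-1}|z|^r$ on $\C^m$.
\end{itemize}

\begin{lemma}\label{lem:F}
For any $\vartheta\ge\theta$, the function $F(x):=\vartheta^2\Phi(x/\vartheta)$ satisfies (A1) and (A2). If $\lambda:=\alpha/\vartheta^2>m$, then
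\[
R(\cS)=\Big(\frac\lambda{2\pi}\Big)^{m/2}\int_{\R^m}e^{-\lambda F(x)}\,\diff x.
\]
\end{lemma}

\begin{proof}
The symmetry in (A1) is clear. The eigenvalues $y_j$ of $Z(x/\vartheta)$ satisfy $y_j^2\le|x|^2$ and $\sum y_j^2=|x|^2/\vartheta^2$. By concavity, $\log(1+y_j^2)\ge y_j^2|x|^{-2}\log(1+|x|^2)$. Summing over $j$ gives the inequality in (A1).

We have $F_r(z)=-i^r\vartheta^{2-r}\tr Z(z)^r/r$. For $z\in\C^m$ we have $\|Z(z)\|_F=|z|$ and $\|Z(z)\|_\op\le\sqrt2\,\theta|z|$. So (A2) follows from $|\tr Z^r|\le\|Z\|_F^2\|Z\|_\op^{r-2}$. The last claim is Fourier inversion, which applies by (A1).
\end{proof}

\subsection{The coefficients}

For a complex matrix $U$ let $\Pi U:=\sum_k\tr(Z_kU)Z_k$. This is the orthogonal projection onto the complex span of $L$. Put $\Sigma:=\sum_kZ_k^2$ and $U\circ W:=(UW+WU)/2$. By \eqref{eq:cj}, $c_1=\frac14\E\tr Z(g)^4-\frac1{18}\E(\tr Z(g)^3)^2$. Wick's formula turns this into
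\begin{equation}\label{eq:c1}
c_1=\frac12\|\Sigma-\Pi\Sigma\|_F^2+\frac14\sum_{k,l}\tr(Z_kZ_lZ_kZ_l)-\frac13\sum_{k,l}\|\Pi(Z_k\circ Z_l)\|_F^2.
\end{equation}

For general $j$ we use the standard expansion of \eqref{eq:cj} in connected Feynman graphs \cite{BIZ}:
\[
c_j=\sum_G\frac{(-1)^{e(G)}}{|\mathrm{Aut}\,G|}\val(G).
\]
Here $G$ runs over isomorphism classes of connected multigraphs with a cyclic order on the half-edges at each vertex. All degrees are at least $3$, and the number $e(G)$ of edges exceeds the number of vertices by $j$. To compute $\val(G)$, label the edges by elements of $[m]$, take at each vertex the trace of the cyclic product of the corresponding $Z_k$, multiply over the vertices, and sum over all labelings.

Now choose one of the $\tau(G)$ spanning trees of $G$. Cut the other $j+1$ edges, and distinguish one of the resulting $2j+2$ leaves. We obtain a plane tree $\cT$, rooted at a leaf and with no vertex of degree $2$, together with a perfect matching $\pi$ of its leaves. The pair $(\cT,\pi)$ determines $G$. An automorphism of $G$ that fixes a half-edge is trivial, so $\mathrm{Aut}\,G$ acts freely on the $(2j+2)\tau(G)$ choices. Therefore
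\begin{equation}\label{eq:trees}
c_j=\frac1{2j+2}\sum_{(\cT,\pi)}\frac{(-1)^{e(G)}}{\tau(G)}\val(G).
\end{equation}
Each tree has at most $4j+1$ vertices besides the root, so there are at most $256^j$ trees.

The tree $\cT$ defines a multilinear form in matrices placed at its leaves. At each inner vertex, multiply the values of the children in order. Along each edge between two inner vertices, apply $\Pi$. Finally, multiply by the matrix at the root and take the trace. Then $\val(G)$ is the sum of this form over all ways to place one of $Z_1,\dots,Z_m$ at both leaves of each pair of $\pi$.

\section{Extremal Examples}\label{sec:examples}

In this section $\beta=1$, $N\ge100$ and $s:=m-1$, with $1\le s\le d-2$. For a subspace $L\ni I$, the spectrahedron $\{P\in\PSD(N):P-I\perp L\}$ has analytic center $I$, so Lemma~\ref{lem:density} applies with this $L$.

We reveal the coordinates of $Y$ in groups. Each group contributes one factor to $R$, namely its conditional density at $0$ divided by the corresponding Gaussian value. We use the Bartlett decomposition \cite[Thm.~3.2.14]{Mui}: $\alpha X=QQ^\top$, where $Q$ is lower triangular with independent entries, $Q_{ij}\sim\mathcal N(0,\frac12)$ for $i>j$, and $Q_{ii}^2$ is gamma distributed with shape $\alpha_i:=\alpha-\frac{i-1}2$.

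Since $(\log\Gamma)'(y)<\log y$, we have
\begin{equation}\label{eq:gamma}
a^x\,\Gamma(a'-x)/\Gamma(a')\ge e^{x^2/(2a)}\qquad(0\le x<a'\le a).
\end{equation}
Let $\mu(a,x):=\sqrt{2\pi a}\,a^{a-x-1}e^{-a}/\Gamma(a-x)$. This is the gamma density of shape $a-x$ at the point $a$, divided by $(2\pi a)^{-1/2}$. Stirling's formula and \eqref{eq:gamma} give
\[
e^{-1/(12a)}\le\mu(a,0)\le1,\qquad \mu(a,x)\le e^{-x^2/(2a)}.
\]

\subsection{Large sections}

Suppose $s\le N^2/200$. Fix the trace of $P$, and set to zero the first $s$ entries below the diagonal, taken column by column. Say $s_i$ of them lie in column $i$, for $i\le r$. Then $r\le1+2s/N\le N/48$.

Given the constraints in the earlier columns, $X_{ji}=Q_{ji}Q_{ii}/\alpha$ for $j>i$. So column $i$ contributes
\[
\E(\alpha/Q_{ii}^2)^{s_i/2}=\alpha^{s_i/2}\,\Gamma(\alpha_i-s_i/2)/\Gamma(\alpha_i)\ge e^{s_i^2/(8\alpha)}.
\]
Conditioning on this column sets $s_i$ entries of $Q$ to zero and lowers the shape of $Q_{ii}^2$ by $s_i/2$. After all $r$ columns, $\alpha\tr X$ is therefore gamma distributed with shape $d-s$. It contributes
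\[
\mu(d,s)=\mu(d,0)\prod_{j=1}^s(1-j/d)\ge e^{-3s^2/d}.
\]
Since $\sum s_i^2\ge s^2/r$ and $d=\alpha N$, we obtain
\begin{equation}\label{eq:large}
\log R\ge\frac{s^2}{8\alpha r}-\frac{3s^2}{\alpha N}\ge\frac{s^2}{16\alpha r}\ge\frac1{48}\min\Big\{s,\frac{s^2}N\Big\}.
\end{equation}

\subsection{Small sections}

For any $s$, write $s=\binom{k+1}2+s'$ with $0\le s'\le k\le N-1$. Fix the trace of $P$, set its leading $k\times k$ block to $I_k$, and set the first $s'$ entries of row $k+1$ to zero.

Reveal the rows in order. Given that the leading block of size $i-1$ is the identity, we have $X_{ij}=Q_{ij}/\sqrt\alpha$ for $j<i$. These entries contribute the factor $1$. Given that they vanish, $\alpha X_{ii}=Q_{ii}^2$ contributes $\mu(\alpha,\frac{i-1}2)$ for $i\le k$. The remaining part of the trace contributes $\mu(\alpha(N-k),s'/2)\le1$. Hence
\begin{equation}\label{eq:small}
\log R\le-\frac1{8\alpha}\sum_{i=0}^{k-1}i^2\le0.
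\end{equation}
If $s>N^2/200$, then $k>N/10-2$, and \eqref{eq:small} gives $\log R\le-cN^2\le-cm$. Together with \eqref{eq:large}, this proves part 2 of Theorem~\ref{thm:approx}.

\section{Main Example: Birkhoff Spectrahedra}

Here we deduce Corollary~\ref{cor:birkhoff} from Theorems~\ref{thm:approx} and~\ref{thm:expansion}. The trace is constant on $\mathcal{SCP}_{n,k}$, so $P^\star=n^{1-k}I$. Hence $B=n^{1-k}A$ and $V(\mathcal{SCP}_{n,k})=V_{n,k}$.

The space $L$ is the orthogonal sum $\R I\oplus L_1\oplus\dots\oplus L_k$, where $L_i$ consists of the traceless matrices acting on the $i$-th factor alone. On each summand $\|Z\|_\op\le n^{(1-k)/2}\|Z\|_F$. By Cauchy--Schwarz, $\theta^2\le(k+1)n^{1-k}$. Since $m\le kn^2$, Theorem~\ref{thm:approx} proves the case $k\ge3$.

Now let $k=2$. Then $\theta^2m/\alpha=O(1/n)$, and Theorem~\ref{thm:expansion} with $\ell=3$ gives
\[
\log R=c_1/\alpha+c_2/\alpha^2+O(1/n),\qquad \alpha=\beta n^2/2+O(1).
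\]
Let $E_1,\dots,E_{h-1}$ be an orthonormal basis of the traceless part of $\Herm(n)$. We use the basis of $L$ formed by $I/n$, the matrices $E_a\otimes I/\sqrt n$, and the matrices $I\otimes E_a/\sqrt n$.

\paragraph{The first coefficient.}
Invariance under conjugation gives $\sum_aE_a^2=\frac{h-1}nI$. So $\Sigma$ is scalar, and the first term of \eqref{eq:c1} vanishes. Put $q:=\sum_{a,b}\tr(E_aE_bE_aE_b)$. This is the pairing of the tensor $\sum_aE_a\otimes E_a$ with a rearrangement of itself, so $|q|\le h-1$ by Cauchy--Schwarz. The basis pairs contribute to the two sums in \eqref{eq:c1} as follows.
\begin{itemize}
\item Pairs that involve $I/n$ contribute $O(1)$ to each sum.
\item Pairs within one $L_i$ contribute $q/n$ to the first sum. Their Jordan products lie in $L$, so they contribute $\frac1n\sum_{a,b}\|E_a\circ E_b\|_F^2=\frac1{2n}\big(\frac{(h-1)^2}n+q\big)$ to the second.
\item Each of the $2(h-1)^2$ mixed pairs contributes $n^{-2}$ to the first sum. It contributes $0$ to the second, because $E_a\otimes E_b\perp L$.
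\end{itemize}
Hence
\[
c_1=\frac14\cdot\frac{2h^2}{n^2}-\frac13\cdot\frac{h^2}{n^2}+O(n)=\frac{\beta^2n^2}{24}+O(n),\qquad \frac{c_1}\alpha=\frac\beta{12}+O\Big(\frac1n\Big).
\]

\paragraph{The second coefficient.}
The projection is
\[
\Pi U=\tfrac1n\tr_1U\otimes I+\tfrac1nI\otimes\tr_2U-\tfrac{\tr U}{n^2}I,
\]
preceded by $U\mapsto(U+U^\top)/2$ in the real case. Thus $\|\Pi U\|_\op\le3\|U\|_\op$. The standard bound $\E\|\sum_ag_aE_a\|_\op^2=O(n)$ for Gaussian matrices gives $\E\|Z(g)\|_\op^2=O(1)$.

For $j=2$, each $\val(G)$ in \eqref{eq:trees} is the expectation of the form of $\cT$ with an independent copy of $Z(g)$ on each of the three pairs. The form applies $\Pi$ at most three times. Therefore $|\val(G)|\le27N(\E\|Z(g)\|_\op^2)^3=O(n^2)$. So $c_2/\alpha^2=O(n^{-2})$, which completes the proof.

\section{Proof of the Main Technical Result}

\begin{theorem}[Main technical result]\label{thm:tech}
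There is an absolute constant $\gamma$ with the following property. Let $F$ satisfy (A1) and (A2), and put $\mathcal I(\lambda):=(\lambda/2\pi)^{m/2}\int_{\R^m}e^{-\lambda F}$. Then there are real numbers $a_1,a_2,\dots$ such that, whenever $\ell\ge1$ and $\lambda\ge\gamma(m+\ell)$, we have $\mathcal I(\lambda)>0$ and
\[
\Big|\log\mathcal I(\lambda)-\sum_{j=1}^{\ell-1}a_j\lambda^{-j}\Big|\le m\Big(\frac{\gamma(m+\ell)}\lambda\Big)^\ell.
\]
\end{theorem}

\subsection{Estimates for power series}

For a homogeneous polynomial $p$ on $\C^m$, let $\|p\|:=\max_{|z|=1}|p(z)|$. For a power series with homogeneous parts $f_k$, let $\|f\|_r:=\sum_k\|f_k\|r^k$. The dot product below is bilinear, and $\Delta=\sum_i\partial_i^2$.

\begin{lemma}\label{lem:poly}
If $p$ is homogeneous of degree $k\ge1$, then $|\nabla p(z)|\le2k\|p\|$ for $|z|=1$, and $\|\Delta p\|\le5k(m+k)\|p\|$.
\end{lemma}

\begin{proof}
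Assume $\|p\|=|z|=1$, and let $v$ be a unit vector Hermitian-orthogonal to $z$. On the circle $|w|=k^{-1/2}$ we have $|p(z+wv)|\le(1+1/k)^{k/2}\le\sqrt e$. Cauchy's estimates for the derivatives at $z$ give
\[
|Dp[v]|\le\sqrt{ek},\qquad |D^2p[v,v]|\le2\sqrt e\,k.
\]
Euler's identity gives $|Dp[z]|\le k$, $|D^2p[z,z]|\le k^2$ and $|D^2p[z,v]|\le k\sqrt{ek}$. In particular $|\nabla p(z)|^2\le k^2+ek\le4k^2$.

Write the standard basis vectors as $e_i=t_iz+v_i$ with $v_i\perp z$. Then $\sum|t_i|^2=1$ and $\sum|v_i|^2\le m$. Expanding $\sum_iD^2p[e_i,e_i]$ and using Cauchy--Schwarz,
\[
|\Delta p(z)|\le k^2+2k\sqrt{ekm}+2\sqrt e\,km\le5k(m+k).\qedhere
\]
\end{proof}

Given a power series $f$, there is a unique power series $u$ with $u(0)=0$ and
\begin{equation}\label{eq:transport}
\nabla F\cdot\nabla u=f-f(0).
\end{equation}
Indeed, in degree $k\ge1$ this equation reads
\begin{equation}\label{eq:rec}
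ku_k=f_k-\sum_{r=3}^{k+1}\nabla F_r\cdot\nabla u_{k-r+2}.
\end{equation}
We define $Tf:=\Delta u$.

\begin{lemma}\label{lem:T}
For $0<r\le\frac1{16}$ we have $\sum_kk\|u_k\|r^k\le2\|f\|_r$. For $j\ge1$ and $C_0:=10240$,
\[
\|T^jf\|_{1/32}\le\big(C_0(m+j)\big)^j\|f\|_{1/16}.
\]
\end{lemma}

\begin{proof}
By (A2) and Lemma~\ref{lem:poly}, $\|\nabla F_p\cdot\nabla u_q\|\le2^{p/2+1}q\|u_q\|$. Also $\sum_{p\ge3}2^{p/2+1}r^{p-2}\le\frac12$. By \eqref{eq:rec}, every partial sum $M$ of $\sum_kk\|u_k\|r^k$ thus satisfies $M\le\|f\|_r+M/2$. This is the first claim.

Now suppose $r':=2^{-1/j}r\ge\frac1{32}$. Since $(m+k)2^{-k/j}\le m+j$, Lemma~\ref{lem:poly} gives
\[
\|Tf\|_{r'}\le5\cdot32^2\sum_k(m+k)2^{-k/j}\,k\|u_k\|r^k\le C_0(m+j)\|f\|_r.
\]
Apply this $j$ times, starting from $r=\frac1{16}$.
\end{proof}

We have $\|F\|_{1/16}\le1$. The same argument with other radii shows that every $T^jF$, and the corresponding $u$, is holomorphic for $|z|<\frac1{16}$. Define
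\begin{equation}\label{eq:aj}
\sigma_j:=(T^jF)(0),\qquad a_j:=\sigma_{j+1}/j.
\end{equation}
Then $\sigma_0=0$ and $\sigma_1=m/2$. The involution $f\mapsto\overline{f(-\bar z)}$ fixes $F$ and commutes with $T$, so these numbers are real. We have $m+j+1\le\min\{3^jm,\,2(m+j)\}$, so Lemma~\ref{lem:T} gives
\begin{equation}\label{eq:ajbound}
|a_j|\le m\big(C_1(m+j)\big)^j,\qquad C_1:=6C_0^2.
\end{equation}

\subsection{Tail estimates}

Put $\rho:=1/32$ and $\eta:=\rho^2/8$.

\begin{lemma}\label{lem:tails}
Let $s\ge12m$ and $\varpi_s:=(s/2\pi)^{m/2}|e^{-sF}|$. For every $H>0$,
\[
\int_{\R^m}\varpi_s\le2^{m/2},\qquad \int_{|x|>H}\varpi_s\le2^m(1+H^2)^{-s/4},\qquad \int_{|x|=\rho}\varpi_s\le32m\,2^me^{-\eta s}.
\]
For $H=\rho$, the second bound is at most $2^me^{-\eta s}$.
\end{lemma}

\begin{proof}
Since $(\log\Gamma)'(y)\ge\log(y-1)$, for $s\ge6m$ we have
\[
\Big(\frac s{2\pi}\Big)^{m/2}\int_{\R^m}(1+|x|^2)^{-s/2}\,\diff x=\Big(\frac s2\Big)^{m/2}\frac{\Gamma(\frac{s-m}2)}{\Gamma(\frac s2)}\le\Big(\frac s{s-m-2}\Big)^{m/2}\le2^{m/2}.
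\]
With (A1) this gives the first bound. The same estimate at $s/2$ gives the second.

The sphere has area at most $(m/\rho)(2\pi e\rho^2/m)^{m/2}$, and $|e^{-sF}|\le e^{-2\eta s}$ on it. The inequality $ey\le e^y$ with $y=s\rho^2/(4m)$ gives $(es\rho^2/m)^{m/2}\le2^me^{\eta s}$. The third bound follows.
\end{proof}

\subsection{The differential equation}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
For $s\ge\lambda$ write
\[
[f]_s:=\Big(\frac s{2\pi}\Big)^{m/2}\int_{|x|\le\rho}fe^{-sF}\,\diff x.
\]
Let $f$ be one of the functions $T^jF$, and let $u$ solve \eqref{eq:transport}. Then
\[
\operatorname{div}(e^{-sF}\nabla u)=\big(Tf-s(f-f(0))\big)e^{-sF}.
\]
On the sphere $|x|=\rho$, the normal derivative of $u$ is $\rho^{-1}\sum_kku_k$. By Lemma~\ref{lem:T} its modulus is at most $64\|f\|_\rho$. The divergence theorem and Lemma~\ref{lem:tails} now give
\begin{equation}\label{eq:ibp}
\big|[f]_s-f(0)[1]_s-s^{-1}[Tf]_s\big|\le2^{m+11}e^{-\eta s}\|f\|_\rho.
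\end{equation}

Put $J:=\lfloor\lambda/(8C_1)\rfloor$. If $\gamma\ge24C_1$, then $J\ge3(m+\ell)$, and $C_1(m+j)/\lambda\le\frac14$ for all $j\le J$. Hence $s^{-j}\|T^jF\|_\rho\le(\lambda/4s)^j$ for $j\le J$. Applying \eqref{eq:ibp} to $F,TF,\dots,T^{J-1}F$ yields
\[
[F]_s=[1]_s\sum_{j<J}\sigma_js^{-j}+\mathcal E(s),\qquad |\mathcal E(s)|\le2^{m/2}\Big(\frac\lambda{4s}\Big)^J+2^{m+12}e^{-\eta s}.
\]
Let $p(s):=\sum_{j=1}^{J-2}a_js^{-j}$. By \eqref{eq:ajbound}, $|p(s)|\le m$. Using $\sigma_0=0$ and $\sigma_1=m/2$, we find
\[
\frac{\diff}{\diff s}[1]_s=\frac m{2s}[1]_s-[F]_s=p'(s)[1]_s-\mathcal E(s).
\]
As $s\to\infty$ we have $p(s)\to0$. Also $[1]_s\to1$, by dominated convergence after the substitution $x=y/\sqrt s$. Integrate the derivative of $e^{-p(s)}[1]_s$ from $\lambda$ to $\infty$, and add the part of the integral outside the ball. This gives
\[
\big|e^{-p(\lambda)}\mathcal I(\lambda)-1\big|\le e^m\Big(\int_\lambda^\infty|\mathcal E(s)|\,\diff s+2^me^{-\eta\lambda}\Big)\le C\,6^me^{-\lambda/(8C_1)}.
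\]
If $\gamma$ is large enough, the right side is at most $\frac12e^{-\lambda/(16C_1)}$. The number $\mathcal I(\lambda)$ is real by (A1). So it is positive, and
\[
|\log\mathcal I(\lambda)-p(\lambda)|\le e^{-\lambda/(16C_1)}\le(16C_1\ell/\lambda)^\ell.
\]
Finally, the numbers $(C_1(m+j)/\lambda)^j$ decrease with ratio at most $e/4$ for $j\le J$. By \eqref{eq:ajbound}, the terms of $p(\lambda)$ with $j\ge\ell$ therefore sum to at most $4m(C_1(m+\ell)/\lambda)^\ell$ in absolute value. Adding the two errors proves the theorem.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{thm:expansion}}

Apply Theorem~\ref{thm:tech} to the function $F$ of Lemma~\ref{lem:F}, with $\vartheta=\theta$. It remains to identify the coefficients. For fixed $F$, the theorem gives the asymptotic expansion of $\log\mathcal I(\lambda)$ as $\lambda\to\infty$. In fixed dimension, that expansion is also obtained by expanding the integrand about the Gaussian and integrating term by term (Laplace's method). Asymptotic expansions are unique, so comparison with \eqref{eq:cj} gives $c_j=\vartheta^{2j}a_j$. This identity holds for every $\vartheta\ge\theta$.

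\subsection{Proofs of Theorem \ref{thm:approx} and Corollary \ref{cor:sections}}

By Jensen's inequality, $\log f_Y(0)\ge\E\log f_Y(Y)$. Since the Gaussian maximizes entropy for a given covariance, the right side is at least $-\frac m2\log(2\pi e/\alpha)$. By Lemma~\ref{lem:density},
\begin{equation}\label{eq:lower}
R(\cS)\ge e^{-m/2}.
\end{equation}
For the upper bound we use the slicing theorem of Klartag and Lehec in its functional form \cite[Thm.~1.2 and the discussion after it]{KL}. It states that a log-concave probability density $f$ on $\R^m$ with mean $0$ and covariance $\Omega$ satisfies $f(0)\le C^m\det(\Omega)^{-1/2}$. Hence $|\log R|\le Cm$ for every spectrahedron.

If $2\gamma\theta^2m>\alpha$, then $m\le4\gamma\theta^2m^2/N$, and part 1 of the theorem follows. Otherwise Theorem~\ref{thm:expansion} with $\ell=1$ gives $|\log R|\le2\gamma\theta^2m^2/\alpha$, which again proves part 1. Part 2 was proved in Section~\ref{sec:examples}.

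Every central section of the spectraplex has $P^\star=I/N$ and $B=A/N$. So $V$ depends only on the codimension. The upper bound in Corollary~\ref{cor:sections} now follows from part 1. The examples of Section~\ref{sec:examples}, scaled by $1/N$, are central sections, and \eqref{eq:large} and \eqref{eq:small} give the lower bound.

\subsection{Proof of Theorem \ref{thm:alg}, part 1}

We take $\kappa$ small in terms of $\gamma$; note that $N\ge1/\kappa$. The number $V(\cS)$ and the basis $Z_k$ are computable in polynomial time. So it suffices to find $\log R$ within $\epsilon/2$. We use $\vartheta=1$, so that $F=\Phi$ and $c_j=a_j$.

By \eqref{eq:rec} and \eqref{eq:aj}, the numbers $c_1,\dots,c_{\ell-1}$ can be computed by arithmetic on polynomials of degree at most $2\ell+1$ in $m$ variables. This takes time $\big(N\binom{m+2\ell+1}m\big)^{O(1)}$. Put $\Lambda:=\log(4m/\epsilon)$. There are three cases.

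\paragraph{Case $\Lambda\le m$.} Take $\ell=\lceil2\Lambda/\log(N/m)\rceil\le m$. Then $\gamma(m+\ell)/\alpha\le(m/N)^{1/2}$, so the error in Theorem~\ref{thm:expansion} is at most $me^{-\Lambda}=\epsilon/4$. The time is $N^{O(\ell)}=(N/\epsilon)^{O(\xi)}$.

\paragraph{Case $m<\Lambda\le\kappa N$.} Take $\ell=\lceil\Lambda\rceil$. Then $\gamma(m+\ell)/\alpha\le1/e$, so the error is again at most $\epsilon/4$. The time is $N^{O(1)}2^{O(\ell)}=(N/\epsilon)^{O(1)}$.

\paragraph{Case $\Lambda>\kappa N$.} We integrate $(\alpha/2\pi)^{m/2}e^{-\alpha\Phi}$ directly. By \eqref{eq:lower}, an additive error of $e^{-3\Lambda}$ suffices. Put $H:=e^{20\Lambda/N}$. By Lemma~\ref{lem:tails}, the region outside $[-H,H]^m$ contributes at most $e^{-4\Lambda}$. Divide $[-H,H]^m$ into $(NH)^{O(m)}$ cubes of diameter at most $r:=1/(\alpha\sqrt N)$.

Let $x$ be the center of a cube, and let $z\in\C^m$ with $|z|\le r$. Then $\|(I-iZ(x+z))^{-1}\|_\op\le2$, so $|\nabla\Phi(x+z)|\le3\sqrt N$. It follows that $|e^{-\alpha\Phi(x+z)}|\le e^3$. By Cauchy's estimates, the Taylor polynomial of $e^{-\alpha\Phi}$ of degree $D$ at $x$ has error at most $e^32^{-D}$ on the cube. With a suitable $D=O(\Lambda+m\log N)$, these errors contribute at most $e^{-4\Lambda}$ in total.

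Each Taylor polynomial can be computed and integrated in time $N^{O(1)}2^{O(D)}$. The total time is thus $e^{O(\Lambda+m\log N)}$. This is $(N/\epsilon)^{O(\xi)}$, because $m\log N=\xi m\log(N/m)\le\xi N\le\xi\Lambda/\kappa$.

\subsection{Proof of Theorem \ref{thm:alg}, part 2}

Consider a term $(\cT,\pi)$ of \eqref{eq:trees}. Bracket every product in $\cT$ from the left. Below the root we then have a binary tree with $2j+1$ leaves and $2j$ inner nodes. A leaf is \emph{open} at a node $x$ if it lies in the subtree of $x$ and its partner under $\pi$ does not. The \emph{width} of $\pi$ is the largest number of leaves open at any one node.

\begin{lemma}\label{lem:width}
Fix $\cT$ and an integer $w\ge1$.
\begin{enumerate}
\item At most $(8w^2)^j$ matchings have width at most $w$. They can be listed in time $(8w^2)^jj^{O(1)}$.
\item For each of them, $\val(G)$ can be computed in time $N^{O(w)}j^{O(1)}$.
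\item If $\pi$ has width exactly $w$, then $|\val(G)|\le Nm^{j+1-w/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair containing the root is determined by the other $j$ pairs. Each of those closes at the lowest common ancestor of its two leaves. There are $\binom{3j-1}j\le8^j$ ways to choose how many pairs close at each inner node. Working upwards, each pair joins one of at most $w$ open leaves of the left child to one of at most $w$ open leaves of the right child. This proves 1.

For 2, work upwards. At each node store one matrix for each labeling of the open leaves, with the labels of the closed pairs summed out.

For 3, choose a node $x$ with $w$ open leaves. Fix the labels of the $j+1-w$ pairs that are not open at $x$. Use the cyclicity of the trace and the identity $\tr((\Pi U)W)=\tr(U\,\Pi W)$. The remaining sum then takes the form $\sum_{K\in[m]^w}\tr(U_KW_K)$. Here $U_K$ and $W_K$ are both built by products and applications of $\Pi$ from some fixed basis matrices and from $Z_{K_1},\dots,Z_{K_w}$, each used once.

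For any finite family $U=(U_K)$ of matrices, define, using the Kronecker product,
\[
\nu(U):=\Big\|\sum_KU_K\otimes\overline{U_K}\Big\|_F.
\]
This quantity has three properties.
\begin{itemize}
\item A single basis matrix has $\nu=1$, and the family $(Z_k)_{k\in[m]}$ has $\nu=\sqrt m$.
\item The family of products $(U_KU'_{K'})_{K,K'}$ has $\nu\le\nu(U)\nu(U')$. Indeed, the matrices inside the norm multiply, and the Frobenius norm is submultiplicative.
\item Applying $\Pi$ does not increase $\nu$. Indeed, it acts on the matrix inside the norm by the orthogonal projection $\Pi\otimes\overline\Pi$.
\end{itemize}
By induction, $\nu(U)$ and $\nu(W)$ are at most $m^{w/2}$. Now $\sum_K\|U_K\|_F^2$ is a sum of $N^2$ entries of $\sum_KU_K\otimes\overline{U_K}$, so it is at most $N\nu(U)$. The same holds for $W$. By Cauchy--Schwarz, $|\sum_K\tr(U_KW_K)|\le Nm^{w/2}$. Summing over the $m^{j+1-w}$ choices of the fixed labels proves 3.
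\end{proof}

If $m\le\sqrt N$ or $K\ge\sqrt N$, then part 2 of the theorem follows from part 1. So assume $m>\sqrt N$ and $K<\sqrt N$. Put $\ell:=\lceil(K+2)\log N\rceil\le3K\log N$. Then $\gamma(m+\ell)/\alpha\le1/e$, and the error in Theorem~\ref{thm:expansion} is at most $N^{-K-1}$.

For each $j<\ell$, keep only the terms of \eqref{eq:trees} of width at most $w_0$. We may assume $2048\,m/\alpha\le\frac12$. By Lemma~\ref{lem:width}, the discarded terms change $\sum_{j<\ell}c_j\alpha^{-j}$ by at most
\[
\sum_{j<\ell}\ \sum_{w>w_0}\frac{256^j(8w^2)^jNm^{j+1-w/2}}{\alpha^j}\le N^2\sum_{w>w_0}w^{2\ell}N^{-w/4}\le N^2\sum_{w>w_0}N^{6K\log w-w/4}.
\]
This is at most $N^{-K-1}$ for $w_0=\lceil CK\log K\rceil$ with $C$ large. So we obtain $\log R$ within $2N^{-K-1}\le N^{-K}/2$.

There are at most $(2048w_0^2)^\ell=N^{O(K\log K)}$ retained terms. For each of them, $\tau(G)$ is given by the matrix-tree theorem, and $\val(G)$ is computed in time $N^{O(w_0)}$. This completes the proof.

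\begin{remark}\label{rem:center}
It is enough to know a positive definite $\tilde P$ whose inverse lies in the span of the $A_k$ and which satisfies $(1-\zeta)\tilde P\preceq P^\star\preceq(1+\zeta)\tilde P$. Such a matrix comes from approximately solving the dual of the determinant maximization problem. It is the exact analytic center of the spectrahedron $\tilde\cS$ with right-hand side $A\tilde P$. Moreover, $\cS$ contains a translate of $(1-\zeta)\tilde\cS$, and $\tilde\cS$ contains a translate of $(1+\zeta)^{-1}\cS$. So for $\zeta=c\epsilon/d$ we may run the algorithms on $\tilde\cS$ instead of $\cS$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:pad}}

Let $\cS$ consist of the block diagonal matrices $P_0\oplus P_1$, where $P_0\in\cS_0$ and $P_1$ lies in the spectraplex of size $N_1:=N-N_0$. If $\cS_0$ has $m_0$ constraints, then $\cS$ has $m_0+\beta N_0N_1+1\le3N_0N\le N^{1+\delta}$ constraints. Its volume is $\vol(\cS_0)$ times the volume of that spectraplex. The latter equals $\sqrt{N_1}\,\Gamma_{N_1}/(d_1-1)!$, where $d_1=\dim\Herm(N_1)$.

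\end{document}
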